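\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\sslash}{/\!\!/}
\DeclareMathOperator{\Rat}{Rat}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Rmk}[Def]{Remark}
\newtheorem{Theo}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Pro}[Def]{Proposition}
\newtheorem*{Theo*}{Theorem}

\title[Compactifying the space of self-maps in every degree]{Smooth modular compactifications of the space of self-maps of $\mathbb{CP}^1$ in every degree}
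\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schmitt compactified the moduli space of degree $d$ self-maps of $\mathbb{CP}^1$ with weighted markings by a smooth Deligne--Mumford stack. He assumes a parity condition, which excludes all unmarked maps of odd degree. We remove this condition by letting $\mathbb{CP}^1\times\mathbb{CP}^1$ degenerate to a canonical ruled surface over a nodal curve. The resulting moduli stack is smooth and proper, with normal crossings boundary and projective coarse space. It is one end of a family of modular compactifications whose other end, for unmarked maps, is the normalized Chow quotient. For $d\neq1$ we construct a modular normal crossings resolution of every member of the family. For markings of weight zero we compute the rational divisor class groups.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Compactifying the space of self-maps}
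Let $\Rat_d$ be the variety of degree $d$ self-maps of $\PP^1=\mathbb{CP}^1$, on which $G=\PGL_2$ acts by conjugation. For $d\geq 2$ the quotient $M_d$ is affine of dimension $2d-2$. Passing to graphs embeds $\Rat_d$ in the linear system $Z_d=|\OO_{\PP^1\times\PP^1}(d,1)|$, and Silverman \cite{Sil} compactified $M_d$ by the GIT quotient $M_d^{ss}=Z_d\sslash G$.

Schmitt \cite{Sch} replaced $Z_d$ by the stack of stable maps
\[\mathcal Y_{d,n}=\overline{\M}_{0,n}(\PP^1\times\PP^1,(1,d))\]
and gave the markings rational weights $d_i\geq0$. We write
\[\dd=(d|d_1,\ldots,d_n),\qquad m=d+1+d_1+\dots+d_n.\]
He calls $\dd$ \emph{admissible} if, for some integer $k\ge1$, all $kd_i$ are integers and $km$ is odd. In that case he proves that the quotient of the GIT-stable locus is a smooth Deligne--Mumford stack with projective coarse space, describes its objects, and computes its rational Picard group.

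For $n=0$, admissibility means that $d$ is even. For odd $d$, Kirwan's blow-ups \cite{Kir} give an orbifold compactification of $M_d$, but they do not come with a moduli problem. The difficulty is not caused by the choice of linearization. We show in Proposition \ref{Pro:nogo} that for odd $d\geq3$ no open substack of $[\mathcal Y_{d,0}/G]$ containing $[\Rat_d/G]$ is proper.

\subsection{Self-maps of nodal curves}
We therefore allow the line itself to break. A nodal curve $T$ of genus $0$ carries a canonical nonsplit extension
\[0\to\omega_T\to E_T\to\OO_T\to0.\]
The ruled surface $X_T=\PP(E_T)$ equals $T\times T$ when $T$ is smooth. We define a \emph{self-map of $T$} to be a genus $0$ stable map $C\to X_T$ of degree one over $T$. It induces an ordinary self-map $g_v$ of each component $T_v$. Under the stability condition of Definition \ref{Def:stable}, the multipliers of the $g_v$ on the two branches of a node are reciprocal. In each moduli stack below, the \emph{interior} is the locus where $C$ is smooth and the \emph{boundary} is its complement.

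\begin{Theo*}[see Corollary \ref{Cor:main}]
Let $d,n\geq0$ and assume $\max(1,d_1,\ldots,d_n)<m/2$. There is a smooth, proper, irreducible Deligne--Mumford stack $\M(\dd)$ of dimension $2d-2+n$ parametrizing stable self-maps of curves with at most two components. Its interior consists of the GIT-stable pointed maps, its boundary is a normal crossings divisor, and its coarse space is projective. If $\dd$ is admissible, it is Schmitt's stack.
\end{Theo*}

The inequality says exactly that some pointed map is GIT-stable, so the theorem covers the whole range. In particular it applies to $M_d$ for every $d\geq2$. For cubic maps there is one new boundary divisor. Its general point is a pair of quadratic maps, glued at fixed points with reciprocal multipliers.

\subsection{Varying the stability condition}
Our stability condition depends on a rational number $c$ with
\begin{equation}\label{eqn:range}
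\max(1,d_1,\ldots,d_n)\leq c<m/2,
\end{equation}
and $\M(\dd)$ is obtained for $c$ close to $m/2$. Smaller values of $c$ allow more components. When all $d_i$ vanish, we write $(d,n)$ in place of $\dd$.

\begin{Theo*}[see Theorems \ref{Theo:proper}, \ref{Theo:projective}, \ref{Theo:chow} and Proposition \ref{Pro:sharp}]
For all $\dd$ and $c$ satisfying \eqref{eqn:range}, the $c$-stable self-maps form a proper, irreducible Deligne--Mumford stack $\M_c(\dd)$ with projective coarse space $M_c(\dd)$. The stack is normal and a local complete intersection. Moreover, let $d\geq2$.
\begin{itemize}
\item For integral $c$, the stack $\M_c(d,n)$ is smooth with normal crossings boundary if and only if $4c\geq d$.
\item The variety $M_1(d,0)$ is the normalization of the Chow quotient of $Z_d$ by $G$.
\end{itemize}
\end{Theo*}

The Chow quotient of $Z_d$ was introduced recently by Gotou \cite{Got}. He computes the degrees of its orbit cycles and describes the points of a marked variant by decorated trees. The theorem supplies a moduli functor for its normalization. We use Gotou's degree formula for this identification and nowhere else.

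Trees of spheres have long been used to describe degenerating rational maps; see \cite{FT,Kiw,Arf}. The trees in our proof of properness are modelled on Rumely's crucial tree, and the convexity behind them is that of his resultant function \cite{Rum}. The parameter $c$ imitates Hassett's weights \cite{Has}. For configurations of points on a line, Kiem and Moon \cite{KiM} interpreted Kirwan's blow-up by curves with two components. Connections on the dualizing sheaf of a nodal curve, which are the local splittings of $E_T$, appear in \cite{ABW} in the study of affine surfaces.

\subsection{Normal crossings for every stability condition}
Singularities of $\M_c(\dd)$ occur only where some $g_v$ is the identity. They disappear once we record the limit of the fixed point divisor and order the components by the speed at which the map approaches the identity. For this ordering we use the stack of Marcus and Wise \cite{MW}.

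\begin{Theo*}[see Theorem \ref{Theo:aligned}]
Let $d\neq1$. For all $\dd$ and $c$ satisfying \eqref{eqn:range}, the $c$-stable aligned self-maps form a smooth, proper Deligne--Mumford stack $\widetilde\M_c(\dd)$ with normal crossings boundary and projective coarse space. The forgetful map to $\M_c(\dd)$ is an isomorphism over the interior.
\end{Theo*}

In particular, $\widetilde\M_1(d,0)$ is a modular resolution of the Chow quotient for every $d\geq2$.

\subsection{The Picard group}
Schmitt's description of the Picard group for even $d$ extends to all degrees.

\begin{Theo*}[see Theorem \ref{Theo:picard}]
For $d\geq2$ and $n\geq0$, the group $\Pic(M(d,n))\otimes\Q$ is spanned by the boundary divisors and, if $n=1,2$, the class $\psi_1$. All relations come from $\overline M_{0,n}$, and the dimension is $\lceil 2^{n-1}(d+2)\rceil-\binom n2-1$.
\end{Theo*}

We do not treat the iteration maps or the algorithm for intersection numbers in \cite{Sch}.

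\subsection{Plan of the paper}
Section \ref{Sect:construction} defines the stacks and determines their local structure. Section \ref{Sect:proper} proves properness and projectivity. Section \ref{Sect:examples} compares our spaces with earlier ones, Section \ref{Sect:picard} computes divisor classes, and Section \ref{Sect:aligned} constructs the resolution. The appendices contain a list of notations and two standard lemmas.

\section*{Conventions}
We work over $\C$. A \emph{curve} is connected, projective, at worst nodal and of arithmetic genus $0$. A \emph{leaf} is a component containing exactly one node. We write $\mathfrak M_{0,n}$ for the stack of curves with $n$ distinct smooth markings. It is smooth of dimension $n-3$, and the singular curves form a normal crossings divisor. A \emph{contraction} is a morphism $\mu\colon C\to T$ of families of curves with $\mu_*[C_s]=[T_s]$ on all geometric fibres. An \emph{arc} is a morphism from $\operatorname{Spec}\C[[t]]$. The bundle $\PP(E)$ parametrizes rank one quotients of $E$.

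\section{Construction of the moduli stacks}\label{Sect:construction}

Fix $\dd$ and $c$ satisfying \eqref{eqn:range}. All weights below lie in the discrete group $\mathbb L=\Z+\sum_i\Z d_i$.

\subsection{Graphs and their weights}
A divisor $\Gamma\in Z_d$ has an equation $\sum c_{ij}z^iw^j=0$ with $0\le i\leq d$ and $0\le j\leq1$. It is the sum of the graph of a map $g$ and of vertical lines $\{p\}\times\PP^1$ with multiplicities $\nu_p$. Let $I=\{i:d_i>0\}$. A \emph{pointed graph} is a point $\gamma=(\Gamma,(q_i)_{i\in I})$ of $Z_d\times(\PP^1)^I$. The \emph{weight} of $p\in\PP^1$ is
\[\wt_\gamma(p)=\mult_{(p,p)}\Gamma+\sum_{q_i=p}d_i.\]
The multiplicity equals $\nu_p+1$ if $g(p)=p$, and $\nu_p$ otherwise. By \cite[Lemma 2.10]{Sch}, $\gamma$ is GIT-semistable for the polarization $(1,(d_i)_{i\in I})$ if and only if all weights are at most $m/2$. It is stable if and only if they are all less than $m/2$.

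We call $\gamma$ \emph{toric} if two distinct points have weights adding up to $m$.

\begin{Lem}\label{Lem:graphs}
Let $\gamma$ be a pointed graph.
\begin{itemize}
\item[(a)] For $p\neq p'$ we have $\wt_\gamma(p)+\wt_\gamma(p')\leq m$. Equality holds if and only if $\gamma$ is invariant under the torus fixing $p$ and $p'$. In that case all other points have weight at most $1$.
\item[(b)] If $\gamma$ is not toric and all weights are less than $m-1$, then $\gamma$ has finite stabilizer.
\end{itemize}
\end{Lem}
\begin{proof}
Take $p=0$ and $p'=\infty$. The two multiplicities are $\min(i+j)$ and $d+1-\max(i+j)$, taken over the terms with $c_{ij}\neq0$. This gives the inequality. Equality means that the equation is homogeneous and that all $q_i$ lie in $\{0,\infty\}$. Over $z\ne0,\infty$ the divisor is then a line $\alpha z+\beta w=0$. This proves (a).

An infinite stabilizer contains a torus or is conjugate to a group containing all translations. The first case is excluded by (a). In the second, the vertical lines and the markings lie over $\infty$, and $g$ is a translation or the constant $\infty$. Then $\wt_\gamma(\infty)\geq m-1$.
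\end{proof}

\subsection{A ruled surface over a nodal curve}
Let $\pi\colon T\to S$ be a family of curves with relative dualizing sheaf $\omega_T$. We have $\pi_*\omega_T=0$, and the trace identifies $R^1\pi_*\omega_T$ with $\OO_S$. The section $1$ therefore defines an extension
\begin{equation}\label{eqn:E}
0\to\omega_T\to E_T\to\OO_T\to0,
\end{equation}
unique up to unique isomorphism and compatible with base change. On each fibre the connecting map $H^0(\OO)\to H^1(\omega)$ is bijective, so $H^1(E_T)=0$.

Put $X_T=\PP(E_T)$. The quotient $E_T\to\OO_T$ defines a section $\Delta\subset X_T$. It is the zero locus of $\omega_T\to\OO(1)$, so $\OO(\Delta)=\OO(1)\otimes\omega_T^{-1}$.

\begin{Lem}\label{Lem:surface}
\begin{itemize}
\item[(a)] If $T/S$ is smooth, then canonically $X_T=T\times_ST$, and $\Delta$ is the diagonal. On fibres, $\OO(1)=\OO(-1,1)$.
\item[(b)] A contraction $\rho\colon T\to P$ induces a map of extensions $\rho^*E_P\to E_T$, compatible with base change. It is an isomorphism wherever $\rho$ is.
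\end{itemize}
\end{Lem}
\begin{proof}
For $T=\PP^1$, the extension \eqref{eqn:E} is, up to a scalar, the Euler sequence $0\to\omega\to\OO(-1)^{\oplus2}\to\OO\to0$. This gives (a) locally on $S$. The identification descends, because the only automorphism of $T\times_ST$ over the first factor that preserves the diagonal is the identity.

For (b), Lemma \ref{Lem:contraction} gives $R\rho_*\OO_T=\OO_P$. By duality $R\rho_*\omega_T=\omega_P$, compatibly with traces. Hence $\rho_*E_T=E_P$, and we take the adjoint map.
\end{proof}

Apply (b) to the contraction of a curve $T$ onto one component $T_v$. It shows that over the complement of the nodes in $T_v$, the surface $X_T$ is canonically $T_v\times T_v$.

\subsection{Self-maps and their deformations}
\begin{Def}\label{Def:selfmap}
An $n$-pointed \emph{self-map of degree $d$} over $S$ consists of a family of curves $T\to S$ and a genus $0$ stable map $f\colon(C;p_1,\ldots,p_n)\to X_T$ over $S$. We require that the composition $\mu\colon C\to T$ is a contraction and that $Q=f^*\OO(1)$ has degree $d-1$ on fibres.
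\end{Def}

Stable maps of fixed degree to a projective family form a proper stack over the base \cite{FP,AO}. Hence self-maps form an algebraic stack $\mathfrak S_{d,n}$ over $\mathfrak M_{0,0}$. It is locally of finite type, with separated, quasi-compact diagonal and affine stabilizers. By Lemma \ref{Lem:surface}(a), the open substack where $T$ is smooth is $[\mathcal Y_{d,n}/G]$. The interior is $[(\Rat_d\times\Conf_n)/G]$, where $\Conf_n$ is the space of $n$ distinct ordered points of $\PP^1$.

Over each component $T_v$ there is one component $C_v$ mapping isomorphically to it. The restriction of $f$ to $C_v$ is generically the graph of a map $g_v\colon T_v\to T_v$.

Given $\mu$, the map $f$ is the same as a surjection $\mu^*E_T\to Q$. Its restriction to $\mu^*\omega_T$ is a section $a$ of
\[N=Q\otimes\mu^*\omega_T^{-1}=f^*\OO(\Delta),\qquad \deg N=d+1.\]
In the interior, $a$ cuts out the fixed points. It vanishes on $C_v$ exactly when $g_v$ is the identity.

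\begin{Pro}\label{Pro:local}
The stack $\mathfrak S_{d,n}$ is an irreducible, normal local complete intersection of dimension $2d-2+n$. The locus $\mathfrak I$ where some $g_v$ is the identity has codimension at least $3$. The morphism $\mathfrak S_{d,n}\to\mathfrak M_{0,n}$ given by $(C;p_i)$ is smooth outside $\mathfrak I$. It is also smooth wherever $T$ has at most three leaves.
\end{Pro}
\begin{proof}
Let $\mathfrak B$ parametrize a pointed curve $C$, a contraction $\mu\colon C\to T$ and a multidegree on $C$ of total degree $d-1$. By Lemma \ref{Lem:contraction} it is \'etale over $\mathfrak M_{0,n}$. Locally on $\mathfrak B$ choose a line bundle $Q$ of the given multidegree, and consider
\begin{equation}\label{eqn:seq}
0\to Q\to\mu^*E_T^\vee\otimes Q\to N\to0.
\end{equation}
Represent the derived pushforward of the middle term by a map of vector bundles $K^0\to K^1$. The ranks differ by $\chi(Q)+\chi(N)=2d+2$. The stack $\mathfrak S_{d,n}$ is open in the locus of lines in $K^0$ that map to zero in $K^1$. Thus it is cut out of a smooth stack by equations whose expected dimension of zeros is
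\[(n-3)+(2d+1)=2d-2+n.\]
It is smooth over $\mathfrak B$, of this dimension, wherever $H^1(\mu^*E_T^\vee\otimes Q)=0$.

At a point of $\mathfrak S_{d,n}$ the bundle $Q$ is a quotient of $\mu^*E_T$, so $H^1(Q)=0$. By \eqref{eqn:seq} the obstruction group is $H^1(N)$. Outside $\mathfrak I$, each component of $C$ is contracted by $f$ or does not map into $\Delta$. So $N$ has nonnegative degree on each component, and $H^1(N)=0$.

In general $N$ is a quotient of $\mu^*(E_T\otimes\omega_T^{-1})$. Hence $H^1(N)$ is a quotient of $H^1(\omega_T^{-1})=H^0(\omega_T^2)^\vee$. Suppose that $\omega_T^2$ has a nonzero section. Let $T'$ be a connected component of its support, meeting the rest of $T$ in $b$ points. The section vanishes at these points, so $b\leq\deg\omega_T^2|_{T'}=2b-4$. Then $b\geq4$, and $T$ has at least four leaves. This proves both smoothness statements.

We now bound $\dim\mathfrak I$. Fix a stratum of $\mathfrak B$ on which $C$ has $r$ nodes, and fix the union $Z$ of the components on which $a$ vanishes. Let $C'$ be the union of the others. Then $a$ is a section of $N|_{C'}(-C'\cap Z)$ that is nonzero on each component. This bundle therefore has no $H^1$, and its space of sections has dimension $\chi(N)-\chi(N|_Z)$. By \eqref{eqn:seq}, the corresponding locus in $\mathfrak S_{d,n}$ is empty or has dimension
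\begin{equation}\label{eqn:stratum}
2d-2+n-r-\chi(N|_Z).
\end{equation}
Let $Z'$ be a connected component of $Z$. Since $f(Z')\subset\Delta$, the bundle $Q$ is trivial on $Z'$. If $\mu(Z')$ is a point, then $\chi(N|_{Z'})=1$. Otherwise $\mu(Z')$ is a subcurve meeting the rest of $T$ in some number $b$ of nodes, and $\chi(N|_{Z'})=3-b$. Over each of these $b$ nodes, $Z'$ meets $C'$ in a node of $C$. On $\mathfrak I$ the second case occurs at least once, so $r+\chi(N|_Z)\geq3$.

It follows that $\mathfrak S_{d,n}$ has the expected dimension and is a local complete intersection. It is regular in codimension $2$, hence normal. The interior is dense by the smoothness outside $\mathfrak I$, and it is irreducible.
\end{proof}

\subsection{Stability}
Consider a self-map over $\C$ and a component $T_v$. Let $r_v\colon C\to T_v$ be the composition of $\mu$ with the contraction onto $T_v$. For $p\in T_v$ let $k_{v,p}$ be the degree of $Q$ on $r_v^{-1}(p)$, which is zero if this fibre is a point. Put $\epsilon_{v,p}=1$ if $p$ is a node of $T$ or a fixed point of $g_v$, and $\epsilon_{v,p}=0$ otherwise. We define
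\[\wt_v(p)=k_{v,p}+\epsilon_{v,p}+\sum_{r_v(p_i)=p}d_i.\]
The next lemma explains why nodes are counted as fixed points.

\begin{Lem}\label{Lem:specialize}
Consider an arc in $\mathfrak S_{d,n}$ with generic point in the interior, and a component $T_v$ of its special fibre. Let $\rho\colon T\to P\cong\PP^1_{\C[[t]]}$ contract the other components. Let $\gamma_v$ be the limit in the model $P$ of the generic pointed graph. Then $\gamma_v$ has underlying map $g_v$, markings $r_v(p_i)$ and weights $\wt_v$. In particular, $\gamma_v$ depends only on the special fibre.
\end{Lem}
\begin{proof}
Put $r=\rho\circ\mu$. Since $E_P=\OO(-1)^{\oplus2}$, the composition
\[\sigma\colon r^*E_P\to\mu^*E_T\to Q\]
is a pencil of sections of $Q\otimes r^*\OO(1)$. It defines the given map on the generic fibre, and it defines $g_v$ on $C_v$. Only the weights remain to be checked.

Let $s$ be a general member of the pencil. The multiplicity $\nu_p$ of the vertical line of $\gamma_v$ over $p$ is the number of zeros of $s$ on the generic fibre that specialize to $p$. Since $s$ does not vanish on $C_v$, the special fibre of each connected component of $\operatorname{div}(s)$ lies over a single point of $T_v$. Let $D$ be the sum of those lying over $p$. Comparing the degrees of $\OO(D)$ on the two fibres gives
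\[\nu_p=k_{v,p}+\ord_p(s|_{C_v}).\]
If $p$ is not a node, then $\sigma$ is surjective over $p$. So $\nu_p=k_{v,p}$, as required.

Let $p$ be a node, with local coordinate $z$ on $T_v$. The bundles $E_P|_{T_v}$ and $E_T|_{T_v}$ have local frames $(dz,e)$ and $(dz/z,e)$, where $e$ lifts $1\in\OO$. If the surjection to $Q$ is $(\alpha,\beta)$ in the second frame, then $\sigma=(z\alpha,\beta)$. The map $g_v$ fixes $p$ exactly when the first entry still vanishes at $p$ after common factors are removed. If $\beta(p)\neq0$, then $\ord_p(s|_{C_v})=0$ and $p$ is fixed. If $\beta(p)=0$, then $\alpha(p)\neq0$, so $\ord_p(s|_{C_v})=1$ and $p$ is not fixed. In both cases the multiplicity at $(p,p)$ is $k_{v,p}+1$.
\end{proof}

Since the interior is dense, this attaches pointed graphs $\gamma_v$ to every self-map.

\begin{Def}\label{Def:stable}
A self-map is \emph{$c$-stable} if its geometric fibres satisfy the following conditions.
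\begin{itemize}
\item[(S1)] A point $p\in T_v$ has $\wt_v(p)>c$ if and only if it is a node of $T$.
\item[(S2)] At a node $q\in T_v\cap T_{v'}$ we have $\wt_v(q)+\wt_{v'}(q)=m$.
\item[(S3)] For distinct nodes $q,q'\in T_v$ we have $\wt_v(q)+\wt_v(q')<m$.
\end{itemize}
We denote the stack of $c$-stable self-maps by $\M_c(\dd)$.
\end{Def}

By (S1) and (S2), the weights of nodes lie strictly between $c$ and $m-c$. Together with (S3) and Lemma \ref{Lem:graphs}(b), this gives:
\begin{equation}\label{eqn:components}
\text{each $\gamma_v$ has all weights $<m-c$, is not toric, and has finite stabilizer.}
\end{equation}

\begin{Pro}\label{Pro:open}
The substack $\M_c(\dd)\subset\mathfrak S_{d,n}$ is nonempty, open and of finite type. If $4c\geq m+2$, then $T$ has at most three leaves at each of its points. The same holds if all $d_i$ vanish, $c$ is an integer and $4c\geq d$.
\end{Pro}
\begin{proof}
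A general point of the interior is $c$-stable by \eqref{eqn:range}.

Define the \emph{mass} of a subcurve of $C$ as the degree of $Q$ on it plus the weights of its markings. The total mass is $m-2$. At a node $q\in T_v\cap T_{v'}$, the sum $\wt_v(q)+\wt_{v'}(q)$ equals $m$ plus the mass of $\mu^{-1}(q)$. In a family over $S$, let $B\subset T$ be the closed set consisting of the sections $\mu(p_i)$, $i\in I$, and the points over which $f(C)$ contains the fibre of $X_T$. Then (S2) says that $B$ contains no node. This is an open condition, which we now assume.

Over the smooth locus of $T/S$, the cycles $f_*[C_s]$ form a relative Cartier divisor in $X_T$, namely the divisor of the complex $Rf_*\OO_C$ in the sense of \cite{KnM}. The weight of a smooth point $p$ is the multiplicity of this divisor at the point of $\Delta$ over $p$, plus the weights of the markings over $p$. It is therefore upper semicontinuous, and it is at most $1$ outside $B$. So the smooth points of weight greater than $c$ form a closed subset of $B$, whose image in $S$ is closed.

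The remaining conditions depend only on the combinatorial type, so it suffices to check that they are stable under generization. A node specializes to a node with the same two weights. Two nodes on one component specialize to the two ends of a chain of components. Adding (S3) along this chain and subtracting (S2) at its inner nodes gives (S3) for the generic fibre. This proves openness.

Let $T_v$ have nodes $q_1,\ldots,q_b$. The closure of the part of $C$ over the other points of $T_v$ has mass
\[m_v=m-2-\sum_{j=1}^b(\wt_v(q_j)-1),\]
and $\sum_vm_v=m-2$ by (S2). For $b=1$ we have $m_v>c-1\geq0$ by (S1) and (S2). For $b=2$ we have $m_v>0$ by (S3). For $b\geq3$ the bundle $E_T|_{T_v}$ is an extension of $\OO$ by $\OO(b-2)$, so $\deg Q|_{C_v}\geq0$ and $m_v\geq0$. Since $m_v\in\mathbb L$, the number of components with $b\leq2$ is bounded. Hence so is the number of all components of $T$, and the stack is of finite type.

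Finally, four leaves force $4(c-1)<m-2$. If all $d_i$ vanish and $c$ is an integer, they force $4c\leq d-1$.
\end{proof}

\section{Properness and projectivity}\label{Sect:proper}

\subsection{One-parameter families}
Let $K$ be the field of Puiseux series in $t$, with valuation $\val$. Let $\mathbb H$ be the set of smooth models $P_x$ of $\PP^1_K$ over the valuation ring. It is a tree with rational distances, and the directions at $x$ are the points of the special fibre of $P_x$. For a coordinate $z$ on $\PP^1_K$ and $r\in\Q$, let $x_r$ be the model with coordinate $z/t^r$. The points $x_r$ form the line from $\infty$ to $0$, and every segment lies on such a line.

A \emph{vertex set} is a finite nonempty set $V\subset\mathbb H$ containing all branch points of its convex hull. Vertex sets correspond bijectively to models $T$ of $\PP^1_K$ with nodal special fibre; see \cite[Section 4]{BPR}. The components $T_v$ are indexed by $V$, the contraction onto $T_v$ is $P_v$, and the nodes correspond to segments between adjacent vertices. Each model is defined over some $\C[[t^{1/j}]]$.

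Fix a $K$-point of the interior of $\M_c(\dd)$, with map $\varphi$ and pointed graph $\gamma$. Let $\gamma_x$ be its limit in the model $P_x$, and write $\wt_x$ for the weights of $\gamma_x$.

\begin{Lem}\label{Lem:slopes}
The function $W(r)=\wt_{x_r}(0)$ is nonincreasing and right-continuous, with finitely many jumps, all at rational $r$. We have
\[\wt_{x_r}(\infty)=m-W(r^-),\qquad W(r)\leq c\ \text{ for } r\gg0.\]
Suppose that $W$ is constant on $[r_0,r_1)$ and that $r_0<r<r_1$. Then $\gamma_{x_r}$ is obtained from $\gamma_{x_{r_0}}$ by keeping the lowest homogeneous part of the equation and moving all markings different from $0$ to $\infty$.
\end{Lem}
\begin{proof}
Let $\gamma$ have equation $\sum c_{ij}z^iw^j$ and markings $\{a_lz+b_l=0\}$. The function
\[\Psi(r)=\min_{i,j}\bigl(\val c_{ij}+(i+j)r\bigr)+\sum_{l\in I}d_l\min(\val a_l+r,\val b_l)\]
is concave and piecewise affine. The terms that survive in $\gamma_{x_r}$ are those attaining the minima. Hence the right derivative of $\Psi$ is $\wt_{x_r}(0)$, and the left derivative is $m-\wt_{x_r}(\infty)$. For large $r$ the derivative is $\wt_\gamma(0)\leq c$. If $\Psi$ is affine on $[r_0,r_1]$, then so is each summand, which gives the last claim.
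\end{proof}

Conditions (S1)--(S3) make sense for a vertex set, using the weights $\wt_x$.

\begin{Pro}\label{Pro:model}
Exactly one vertex set satisfies (S1)--(S3).
\end{Pro}
\begin{proof}
Put
\[\Sigma=\{x\in\mathbb H:\text{all weights of }\gamma_x\text{ are}<m-c\},\qquad V=\{x\in\Sigma:\gamma_x\text{ is not toric}\}.\]

\emph{Step 1: reduction to a finite tree.} Choose a finite set $A\subset\PP^1(K)$ with at least three elements that contains the markings, the fixed points of $\varphi$ and one fibre of $\varphi$. If $\varphi$ is constant or the identity, no $\gamma_x$ has vertical lines, and we only require the markings.

Suppose that $\gamma_x$ has a vertical line over $p$. Restrict the equation of $\gamma$ to the diagonal if the underlying map of $\gamma_x$ is constant, and to the chosen horizontal line otherwise. The restriction has nonzero reduction, which vanishes at $p$. Hence the direction $p$ contains a point of $A$. It follows that every direction of weight greater than $1$ contains a point of $A$.

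Let $\Lambda\subset\mathbb H$ be the convex hull of $A$. Directions leaving $\Lambda$ have weight at most $1$. By Lemma \ref{Lem:slopes}, at a point outside $\Lambda$ the direction towards $\Lambda$ has weight at least $m-1$. Thus $\Sigma\subset\Lambda$.

Subdivide $\Lambda$ into finitely many bounded edges and infinite legs, with no jump in their interiors. Each of them has two weights, one for each orientation, and these add up to $m$. At an endpoint, the weight of the direction along the edge is the weight of the corresponding orientation. A leg has outward weight at most $c$.

\emph{Step 2: the shape of $\Sigma$.} Start at a vertex of $\Lambda$ and follow a direction of weight at least $m-c$ as long as there is one. Since $m-c>c$, such a direction runs along a bounded edge, and the way back has weight at most $c$. So the walk never turns back and ends at a point of $\Sigma$. Hence $\Sigma\neq\emptyset$.

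Call an edge \emph{balanced} if both its weights exceed $c$. An interior point of an edge or leg lies in $\Sigma$ if and only if it is on a balanced edge. The endpoints of a balanced edge lie in $\Sigma$ by Lemma \ref{Lem:graphs}(a). Between two points of $\Sigma$, Lemma \ref{Lem:slopes} gives $c<W<m-c$, so $\Sigma$ is convex. Finally, a direction of weight greater than $c$ at a point of $\Sigma$ runs along a balanced edge. Thus $\Sigma$ is a point or a finite tree of closed balanced edges. At each of its points, the directions of weight greater than $c$ are exactly those pointing into $\Sigma$.

\emph{Step 3: existence.} Suppose that $x\in\Sigma$ and $\gamma_x$ is toric. The two weights adding up to $m$ exceed $c$, and all others are at most $1$. So $\Sigma\setminus V$ consists of the bivalent points of $\Sigma$ at which $W$ does not jump. Therefore $V$ is a vertex set with convex hull $\Sigma$. Condition (S1) follows from Step 2. Condition (S2) holds because $W$ has no jump between adjacent vertices. Condition (S3) follows from Lemma \ref{Lem:graphs}(a).

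\emph{Step 4: uniqueness.} Let $V'$ satisfy (S1)--(S3). As in \eqref{eqn:components}, we have $V'\subset V$. By (S2) and Lemma \ref{Lem:slopes}, the points strictly between adjacent vertices of $V'$ are toric, and the directions leaving these segments have weight at most $1$. Together with (S1), this shows that every direction leaving the hull of $V'$ has weight at most $c$. By Step 2 this hull is all of $\Sigma$, and so $V'=V$.
\end{proof}

\begin{Theo}\label{Theo:proper}
The stack $\M_c(\dd)$ is a proper, irreducible Deligne--Mumford stack of dimension $2d-2+n$. It is normal and a local complete intersection. If $4c\geq m+2$, it is smooth and its boundary is a normal crossings divisor.
\end{Theo}
\begin{proof}
By Propositions \ref{Pro:local} and \ref{Pro:open}, only properness and the finiteness of stabilizers remain. The stack is of finite type over $\C$ and its interior is dense. So it suffices to check the valuative criteria for arcs with generic point in the interior, allowing finite base change \cite{DM,Stacks}.

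Given such a generic point, let $T$ be the model from Proposition \ref{Pro:model}. After base change, the graph extends to a stable map to $X_T$. By Lemma \ref{Lem:specialize} the special fibre has the weights $\wt_x$, $x\in V$, so it is $c$-stable.

Conversely, Lemma \ref{Lem:specialize} shows that the vertex set of any $c$-stable extension satisfies (S1)--(S3). An isomorphism between the generic fibres of two extensions therefore extends to the curves $T$, and hence to the surfaces $X_T$. It extends to the stable maps because their stack is separated.

Thus $\M_c(\dd)$ is proper. Its stabilizers are proper and affine, hence finite. In characteristic zero this makes it Deligne--Mumford.
\end{proof}

\begin{Rmk}
Let $z$ be a coordinate on $T_v$ vanishing at a node of a $c$-stable self-map, and put $\lambda=\lim_{z\to0}g_v(z)/z\in\PP^1$. This is the multiplier if $g_v$ fixes the node, and $\infty$ otherwise. The lowest homogeneous part of the equation of $\gamma_v$ has the form $z^{k-1}(w-\lambda z)$, read as $z^k$ if $\lambda=\infty$. Apply Lemma \ref{Lem:slopes} to a smoothing, from both ends of the corresponding segment. It shows that the other branch has the value $1/\lambda$.
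\end{Rmk}

\subsection{Projectivity}
\begin{Theo}\label{Theo:projective}
The coarse space $M_c(\dd)$ is a normal projective variety.
\end{Theo}
\begin{proof}
Increasing $c$ slightly does not change the stack, so we may assume $c\notin\mathbb L$. Let $\Omega$ be the projective GIT quotient of the space of pairs $(\gamma,y)$, where $\gamma$ is a pointed graph and $y$ is a further marking of weight $m-2c$. Half of the new total weight is $m-c$. So $(\gamma,y)$ is GIT-stable if $\wt_\gamma(y)<c$ and all weights of $\gamma$ are less than $m-c$.

\emph{Step 1: a map to $\Omega$.} Let $\mathcal T\to\M_c(\dd)$ be the universal curve $T$. It is normal, being a generically smooth nodal family over a normal base. Over the interior, sending $y$ to $(\gamma,y)$ defines a morphism $e$ to $\Omega$. Consider an arc in $\mathcal T$ with generic point over the interior.

If its centre is a smooth point $y\in T_v$, then $(\gamma_v,y)$ is GIT-stable, and it represents the limit of $e$. If its centre is a node of $T_v$, choose a coordinate so that the corresponding segment lies on the line $(x_r)$. The arc then reduces to a point $y\in\C^*$ in the model $P_x$ for some $x$ strictly inside this segment. The graph $\gamma_x$ is toric, with weights between $c$ and $m-c$ at $0$ and $\infty$. Hence $(\gamma_x,y)$ is GIT-stable. By Lemma \ref{Lem:slopes}, its orbit is determined by $\gamma_v$ and the node.

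In both cases the limit depends only on the centre. By Lemma \ref{Lem:extend}, $e$ extends to $\mathcal T$. It is nonconstant on each $T_v$, because $\gamma_v$ has finite stabilizer. So $L=e^*\OO_\Omega(1)$ is relatively ample, and each $(T,e)$ is a stable map. This gives a morphism $\Phi$ from $M_c(\dd)$ to a projective moduli space of stable maps to $\Omega$. It remains to find a line bundle that is ample on the fibres of $\Phi$.

\emph{Step 2: a line bundle.} For large $j$, a sufficiently high power $\mathcal A$ of $\OO(1)\otimes L^j$ is very ample, without higher cohomology, on all the surfaces $X_T$. Composing $f$ with the resulting embeddings defines a morphism
\[\M_c(\dd)\to[\overline M_{0,n}(\PP^s,b)/\PGL_{s+1}]\]
for suitable $s,b$. The variety $\overline M_{0,n}(\PP^s,b)$ is normal and projective \cite{FP}, so it carries a linearized ample bundle \cite[Corollary 1.6]{GIT}. A power of its pullback descends to a line bundle $\Theta$ on $M_c(\dd)$.

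\emph{Step 3: the fibres of $\Phi$.} The stable map $(T,e)$ determines the orbit of each $\gamma_v$. The nodes on $T_v$ are the finitely many points of weight greater than $c$. Hence only finitely many isomorphism classes of data $(T,(\gamma_v)_v)$ occur in a fibre of $\Phi$.

Fix one of them. The $c$-stable self-maps with these data are the stable maps to $X_T$ with a prescribed image cycle and prescribed points $\mu(p_i)$, $i\in I$. They form a closed subset $Y$ of the projective space of stable maps to $X_T$. The morphism $Y\to M_c(\dd)$ is finite, because $(T,(\gamma_v)_v)$ has finitely many automorphisms. By construction $\Theta$ pulls back to an ample bundle on $Y$. Ampleness descends along finite surjections, so $\Theta$ is ample on the fibre of $\Phi$. As $\Phi$ is proper, $\Theta$ is relatively ample, and $M_c(\dd)$ is projective.
\end{proof}

\section{Examples and comparisons}\label{Sect:examples}

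\subsection{The largest value of \texorpdfstring{$c$}{c}}
\begin{Cor}\label{Cor:main}
Assume $\max(1,d_1,\ldots,d_n)<m/2$. For $c$ sufficiently close to $m/2$, the stack $\M(\dd)=\M_c(\dd)$ is independent of $c$. It is a smooth, proper, irreducible Deligne--Mumford stack with normal crossings boundary and projective coarse space $M(\dd)$. Its curves $T$ have at most two components. The open substack where $T$ is smooth consists of the points of $[\mathcal Y_{d,n}/G]$ with GIT-stable pointed graph. If $\dd$ is admissible, $\M(\dd)$ is the stack constructed in \cite{Sch}.
\end{Cor}
\begin{proof}
Since $m>2$, we have $(m+2)/4<m/2$. Choose $c\geq(m+2)/4$ satisfying \eqref{eqn:range} such that $\mathbb L$ does not meet the interval $(c,m/2)$. Theorems \ref{Theo:proper} and \ref{Theo:projective} apply.

A weight now exceeds $c$ if and only if it is at least $m/2$. So (S1) and (S2) say that smooth points have weight less than $m/2$ and that nodes have weight exactly $m/2$. By (S3), each component contains at most one node. If $\dd$ is admissible, then $m/2\notin\mathbb L$ and $T$ is smooth. What remains is the stability condition of \cite[Corollary 2.12]{Sch}.
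\end{proof}

\begin{Rmk}
For $d\geq2$, each $M_c(d,0)$ maps birationally onto Silverman's space $M_d^{ss}$. Indeed, walk through $T$ along nodes of weight greater than $m/2$. By (S2) the walk never turns back, so it ends at a component with $\gamma_v$ semistable. Lemmas \ref{Lem:specialize} and \ref{Lem:extend} then give the morphism.
\end{Rmk}

\subsection{Odd degree}
The curve $T$ has to degenerate when $d$ is odd.

\begin{Pro}\label{Pro:nogo}
For odd $d\geq3$, no open substack of $[\mathcal Y_{d,0}/G]$ containing $[\Rat_d/G]$ is proper.
\end{Pro}
\begin{proof}
Write $d=2k-1$ and consider
\[\varphi_t(z)=\frac{z^k+t}{z^{k-1}(1+tz^k)}.\]
This map commutes with $z\mapsto1/z$ and with $z\mapsto\zeta z$ for $\zeta^k=1$. In a proper substack it has a limit after base change, given by a smooth model $P_x$. By separatedness the symmetries extend to $P_x$. The rotations fix only the points $x_r$ of $\mathbb H$, and the inversion sends $x_r$ to $x_{-r}$. Hence $x=x_0$.

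In this model $\varphi_t$ tends to the identity away from $0$ and $\infty$, and $\varphi_t(t^{1/(k-1)}u)$ tends to $u^{1-k}$. The limit stable map is therefore the diagonal together with two vertical components of degree $k-1$, over $0$ and $\infty$. Each of these is totally ramified over $0$ and $\infty$. This point is fixed by a torus of $G$, which contradicts separatedness.
\end{proof}

In $\M(d,0)$ the same family converges to two copies of $u\mapsto u+u^{1-k}$, glued at their fixed points $u=\infty$. They are the limits in the models $x_{\pm1/k}$.

\subsection{The threshold for normal crossings}
\begin{Pro}\label{Pro:sharp}
Let $c$ be an integer with $1\leq c\leq d/2$. Then $\M_c(d,n)$ is smooth with normal crossings boundary if and only if $4c\geq d$.
\end{Pro}
\begin{proof}
Sufficiency follows from Propositions \ref{Pro:local} and \ref{Pro:open}. If $4c\leq d-1$, write $d-1=j_1+\dots+j_4$ with all $j_i\geq c$. Let $C=T$ consist of a central component and four leaves, on which $Q$ has degrees $0$ and $j_1,\ldots,j_4$. Map the central component to $\Delta$. On the $i$-th leaf, $E_T^\vee\otimes Q$ is $\OO(j_i)\oplus\OO(j_i+1)$. A general section with the prescribed value at the node vanishes nowhere. We obtain $c$-stable self-maps, and by \eqref{eqn:stratum} they form a locus of codimension $4+(3-4)=3$.

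Near a point of this locus, the smoothing parameters of the four nodes define four divisors contained in the boundary. By Proposition \ref{Pro:local}, no two of them share a component. If the boundary were a normal crossings divisor in a smooth stack, their intersection would have codimension $4$.
\end{proof}

\subsection{The Chow quotient}
Let $d\geq2$ and $n=0$. For $\Gamma\in Z_d$ with finite stabilizer $G_\Gamma$, put $O(\Gamma)=|G_\Gamma|\cdot[\overline{G\Gamma}]$. The Chow quotient of $Z_d$ is the closure in the Chow variety of the cycles $O(\Gamma)$ for general $\Gamma$. Gotou \cite[Theorem 1.1]{Got} proves that for every $\Gamma$ with finite stabilizer,
\begin{equation}\label{eqn:gotou}
\deg O(\Gamma)=d^3-d-\sum_p\delta(\wt_\Gamma(p)),\qquad \delta(w)=w(w-1)(3d+1-2w).
\end{equation}

\begin{Theo}\label{Theo:chow}
Sending a self-map to $\sum_vO(\gamma_v)$ identifies $M_1(d,0)$ with the normalization of the Chow quotient of $Z_d$.
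\end{Theo}
\begin{proof}
Take an arc in $\M_1(d,0)$ whose generic point $\gamma$ lies in the interior and has trivial stabilizer. The schemes $\operatorname{Isom}(P_v,\PP^1)$ are smooth models over $\C[[t]]$ of one and the same variety. Their special fibres define pairwise distinct divisorial valuations, since an isomorphism of generic fibres extends to at most one $P_v$. The orbit map to $Z_d$ extends to each of these models, and it is the orbit map of $\gamma_v$ on the special fibre.

Choose a normal proper model on which all these divisors appear and the orbit map is a morphism. Pushing forward its special fibre shows that the limit of $O(\gamma)$ is at least $\sum_vO(\gamma_v)$.

We have $\delta(0)=\delta(1)=0$ and $\delta(w)+\delta(d+1-w)=d^3-d$. Also, $T$ has one node fewer than it has components. By (S1), (S2) and \eqref{eqn:gotou}, the cycle $\sum_vO(\gamma_v)$ has degree $d^3-d$. It therefore equals the limit. Lemma \ref{Lem:extend} now gives a birational morphism from $M_1(d,0)$ to the Chow quotient.

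A cycle leaves only finitely many possibilities for the orbits of the $\gamma_v$, and hence for $(T,(\gamma_v)_v)$. For $c=1$ all vertical lines are simple, so these data determine $f$. Thus the morphism is finite. Its source is normal.
\end{proof}

\section{The Picard group of \texorpdfstring{$M(d,n)$}{M(d,n)}}\label{Sect:picard}

Let all $d_i$ vanish, and let $c$ be an integer with $1\leq c\leq d/2$. The case $c=\lfloor d/2\rfloor$ is $\M(d,n)$.

By Proposition \ref{Pro:local}, the curve $C$ has exactly one node at the general point of a boundary divisor. Each stratum with one node is open in a projective bundle over a stratum of $\mathfrak B$, and is therefore irreducible. The stability conditions leave the following divisors.
\begin{itemize}
\item The divisors $D_{B,k}$, where $T$ is smooth and $C$ has a vertical component of degree $k$ carrying the markings in $B$. Here $0\leq k\leq c$, and $|B|\geq2$ if $k=0$.
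\item The divisors $D(A,j\,|\,B,j')$, where $C=T$ has two components carrying the markings in $A$ and $B$, and $Q$ has degrees $j$ and $j'$ on them. Here $j+j'=d-1$ and $j,j'\geq c$.
\end{itemize}
All of these occur. For the first kind, attach the vertical component over a point that is not fixed. For the second, $E_T^\vee\otimes Q$ is globally generated of rank two, so a general section vanishes nowhere. The number of boundary divisors is therefore
\begin{equation}\label{eqn:count}
2^n(c+1)-n-1+\lceil2^{n-1}(d-2c)\rceil=\lceil2^{n-1}(d+2)\rceil-n-1.
\end{equation}

\begin{Theo}\label{Theo:picard}
The group $\Cl(M_c(d,n))\otimes\Q$ is spanned by the boundary divisors and, for $n=1,2$, the cotangent class $\psi_1$ of $C$ at $p_1$. For $n\leq3$ there are no relations. For $n\geq4$ the relations are the pullbacks of the relations among the boundary divisors of $\overline M_{0,n}$. The dimension is
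\[\lceil2^{n-1}(d+2)\rceil-\binom n2-1.\]
If $4c\geq d$, and in particular for $M(d,n)$, this group is the rational Picard group.
\end{Theo}
\begin{proof}
The interior is $\mathcal U=[(\Rat_d\times\Conf_n)/G]$. Since the stack is normal and proper, the sequence
\[0\to\OO(\mathcal U)^*/\C^*\to\bigoplus_{D\text{ boundary}}\Z D\to\Cl(\M_c(d,n))\to\Pic(\mathcal U)\to0\]
is exact after tensoring with $\Q$. Rational class groups of the stack and of its coarse space agree.

The variety $\Rat_d$ is the complement of the irreducible resultant hypersurface in a projective space. So it has only constant units and a finite Picard group. The units on $\mathcal U$ are thus the invariant units on $\Conf_n$. They are constant for $n\leq3$. For $n\geq4$ they are the units on $M_{0,n}$, which have rank $n(n-3)/2$ modulo constants. Their divisors are the stated relations.

Since $G$ has no nontrivial characters, $\Pic(\mathcal U)$ injects into $\Pic(\Rat_d\times\Conf_n)$. Rationally, the latter is spanned by the point classes $h_1,\ldots,h_n$ of the factors $\PP^1$, modulo the classes $h_i+h_j$ of the diagonals. It has basis $\psi_1=-2h_1$ for $n=1,2$, and it vanishes otherwise.

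In every case the dimension is \eqref{eqn:count} minus $n(n-3)/2$, which is the stated number. The last claim follows from Proposition \ref{Pro:sharp}.
\end{proof}

\section{Aligned self-maps}\label{Sect:aligned}

In this section $d\neq1$. Then $a$ never vanishes on a whole fibre $C$, since $f(C)\subset\Delta$ would force $\deg Q=0$.

\subsection{Ordering the components}
We use the genus $0$ part $\mathfrak R$ of the stack $\mathbf{Rub}$ of Marcus and Wise \cite{MW}; see also \cite[Section 2]{CGHMS}. It has the following toric description.

Let $\mathfrak D$ be the stack of curves with a multidegree of total degree zero. It is \'etale over $\mathfrak M_{0,0}$. On the dual tree of such a curve there are unique integer slopes on the oriented edges whose outgoing sum at each vertex is the given degree. For nonnegative edge lengths $\ell_e$, let $h$ be the function on the vertices with these slopes and with minimum $0$.

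Subdivide the orthant of edge lengths by the hyperplanes $h(u)=h(u')$. Since the graph is a tree, each maximal cone is simplicial. Its coordinates are the lengths of the edges of slope zero and the gaps between consecutive values of $h$. Give it the lattice in which these lengths are integers and each gap is divisible by the slopes of all edges crossing it.

These data are compatible with passing to faces and with contracting edges. They define a smooth stack $\mathfrak R$ and a proper morphism $\mathfrak R\to\mathfrak D$ of Deligne--Mumford type. It is an isomorphism over the smooth curves, and the singular curves form a normal crossings divisor in $\mathfrak R$.

On the universal curve over $\mathfrak R$, the function $h$ defines an effective Cartier divisor $H$. Near a node $xy=t^{\ell_e}$ with slope $\kappa\geq0$ away from the vertex $u$, its equation is $t^{h(u)}x^\kappa$. Here $x$ is the coordinate on the component $u$, and powers of $t$ stand for monomials on the base. The bundle $\OO(H)$ has the given multidegree. Its canonical section $s_H$ is nonzero on each fibre, because $\min h=0$.

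\begin{Def}
An \emph{aligned self-map} over $S$ consists of
\begin{itemize}
\item a family $T$ and a map $f\colon(C;p_1,\ldots,p_n)\to X_T$ as in Definition \ref{Def:selfmap}, except that $f$ need not be a stable map,
\item a morphism $S\to\mathfrak R$ with underlying curve $C$,
\item a relative effective divisor $F$ of degree $d+1$ in the smooth locus of $C/S$,
\item an isomorphism $N\cong\OO(H)\otimes\OO(F)$ sending $a$ to $s_Hs_F$.
\end{itemize}
It is \emph{$c$-stable} if two conditions hold. Every component contracted by $f$ that has fewer than three nodes and markings in total contains two nodes and meets $F$. Contracting these components gives a $c$-stable self-map. We denote the stack of these objects by $\widetilde\M_c(\dd)$.
\end{Def}

The divisor $F$ need not be reduced, and it may meet the markings. Over the interior we have $H=0$, and $F$ is the fixed point divisor. So $\widetilde\M_c(\dd)\to\M_c(\dd)$ is an isomorphism there.

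\subsection{The resolution}
\begin{Theo}\label{Theo:aligned}
The stack $\widetilde\M_c(\dd)$ is a smooth, proper, irreducible Deligne--Mumford stack. Its boundary is a normal crossings divisor and its coarse space is projective.
\end{Theo}
\begin{proof}
\emph{Step 1: smoothness.} Over $\mathfrak R$, the choices of the markings and of $F$ are smooth, and the choice of $\mu\colon C\to T$ is \'etale. Put $Q=\OO(H+F)\otimes\mu^*\omega_T$. The remaining datum is a surjection $\mu^*E_T\to Q$ that restricts to $s_Hs_F$ on $\mu^*\omega_T$. It can exist only over the open locus where $H^1(Q)=0$. There, by \eqref{eqn:seq}, the lifts of $s_Hs_F$ form a torsor under the vector bundle with fibre $H^0(Q)$.

Surjectivity is an open condition. The first stability condition says that
\[\omega_C\Bigl((1-\varepsilon)\sum p_i+\varepsilon^2F\Bigr)\otimes f^*\mathcal A^3\]
is ample for small $\varepsilon>0$ and a relatively ample bundle $\mathcal A$ on $X_T$, chosen locally on the base. So it is open. The second is open by Proposition \ref{Pro:open}. Hence $\widetilde\M_c(\dd)$ is algebraic and smooth over $\mathfrak R$. It is therefore smooth with normal crossings boundary. Its interior is dense, so it is irreducible.

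\emph{Step 2: adding ordered points.} Let $\mathcal C^{[j]}$ parametrize the following data: a $c$-stable self-map with source $\overline C$, a contraction $C\to\overline C$ that only inserts chains of rational curves at nodes, and smooth points $y_1,\ldots,y_j$ of $C$, with at least one on each inserted component. The points may coincide with each other and with the markings.

By Knudsen's stabilization at nodes \cite[Section 2]{Knu}, $\mathcal C^{[j+1]}$ is the universal curve $C$ over $\mathcal C^{[j]}$. This curve carries a relatively ample bundle. Namely, take $\mathcal A$ from the proof of Theorem \ref{Theo:projective}, pull back a high power of $\omega_{\overline C}(\sum p_i)\otimes f^*\mathcal A^3$, and twist by $\sum y_i$. By induction, all $\mathcal C^{[j]}$ are proper Deligne--Mumford stacks with projective coarse spaces.

On $\mathcal C^{[d+1]}$ put $F=\sum y_i$. The multidegree of $N(-F)$ gives a morphism to $\mathfrak D$. The fibre product $\mathcal R=\mathcal C^{[d+1]}\times_{\mathfrak D}\mathfrak R$ is a proper Deligne--Mumford stack. Let $b_u>0$ be the degree of a relatively ample bundle on the component $u$ of $C$. The function
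\[\sum_{u,u'}b_ub_{u'}\,|h(u)-h(u')|\]
is integral, strictly convex for our subdivision, and compatible with contracting edges. It defines a line bundle on $\mathcal R$ that is ample relative to $\mathcal C^{[d+1]}$. So $\mathcal R$ has projective coarse space.

\emph{Step 3: properness and projectivity.} Let $\widetilde\M'$ be the stack of $c$-stable aligned self-maps together with a decomposition $F=y_1+\dots+y_{d+1}$. It is smooth by the argument of Step 1. We claim that it is a closed substack of $\mathcal R$.

Locally on $\mathcal R$, the bundles $N$ and $\OO(H+F)$ are isomorphic, uniquely up to a unit on the base. Represent their derived pushforward by a map of vector bundles $K^0\to K^1$. Then $a$ and $s_Hs_F$ are nowhere vanishing sections of $K^0$. An isomorphism matching them exists, and is unique, exactly on the closed substack where they are proportional. This proves the claim. So $\widetilde\M'$ is proper, with projective coarse space $\widetilde M'$.

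The morphism $\widetilde\M'\to\widetilde\M_c(\dd)$ is representable, finite, flat and surjective. Hence $\widetilde\M_c(\dd)$ is proper with finite stabilizers. The projective variety $\widetilde M'/S_{d+1}$ maps finitely and bijectively to its coarse space. The latter is normal, so this map is an isomorphism.
\end{proof}

\appendix
\section{Notations}
\noindent\begin{tabular}{@{}p{0.24\linewidth}p{0.72\linewidth}@{}}
$m$, $\mathbb L$ & the total weight $d+1+\sum d_i$ and the group $\Z+\sum\Z d_i$\\
$E_T$, $X_T$, $\Delta$ & the extension \eqref{eqn:E}, its ruled surface and the diagonal section\\
$Q$, $N$, $a$ & the bundles $f^*\OO(1)$, $f^*\OO(\Delta)$ and the fixed point section\\
$g_v$, $\gamma_v$, $\wt_v$ & the map, pointed graph and weights on the component $T_v$\\
$\mathfrak S_{d,n}$ & the stack of all self-maps\\
$\M_c(\dd)$, $\M(\dd)$ & the stack of $c$-stable self-maps, and its value for $c$ near $m/2$\\
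$\widetilde\M_c(\dd)$ & the stack of $c$-stable aligned self-maps
\end{tabular}

\section{Generalities}
\begin{Lem}\label{Lem:contraction}
A contraction $\mu\colon C\to T$ satisfies $R\mu_*\OO_C=\OO_T$. The stack of contractions is \'etale over $\mathfrak M_{0,0}$ via the source curve.
\end{Lem}
\begin{proof}
On a fibre, the Stein factorization of $\mu$ is a connected partial normalization of $T$. Every node disconnects $T$, so it equals $T$. Moreover, $H^1(\OO_C)=0$ gives $R^1\mu_*\OO_C=0$. The first claim follows by cohomology and base change.

Locally on the base, let $L$ be the pullback of a relatively ample bundle on $T$. Then $T=\operatorname{Proj}\bigoplus_j\pi_*L^j$, where $\pi$ is the structure map of $C$. The bundles $L^j$ have no $H^1$, so this construction is flat and commutes with base change. Line bundles on curves of genus $0$ extend uniquely along nilpotent thickenings of an affine base. Hence so do contractions.
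\end{proof}

The next criterion is well known; compare \cite{GG}.

\begin{Lem}\label{Lem:extend}
Let $\mathcal U$ be a dense open substack of a normal Deligne--Mumford stack $\mathcal X$ of finite type, and let $u$ be a morphism from $\mathcal U$ to a projective variety. Suppose that the limit of $u$ along an arc with generic point in $\mathcal U$ depends only on the centre of the arc. Then $u$ extends to $\mathcal X$.
\end{Lem}
\begin{proof}
Work on an \'etale chart. Every closed point of the closure of the graph of $u$ is reached by such an arc. So this closure is finite and birational over the chart, and by normality it maps isomorphically to it. The local extensions are unique and therefore glue.
\end{proof}

\end{document}
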